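# Finite-degree predicates and neutral letters: a short proof by infinite padding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paperman proved that a language with a neutral letter that is definable in two-variable logic with $m$ quantifier alternations, using the order and finite-degree predicates, is definable with two variables and $m$ alternations using the order alone. We give a short proof. We pad each letter with the same infinite block of neutral letters, obtained by compactness, so that no finite-degree predicate connects two blocks. An induction on formulas then removes the predicates. The proof needs no Ramsey theorem, no neighbourhoods and no elimination of the successor relation. It also works for any number of variables and predicates of any arity, and it does not increase the quantifier depth.

## 1. The theorem

A word $u=u_0\cdots u_{n-1}$ over a finite alphabet $A$ is viewed as a structure on $\{0,\dots,n-1\}$, with the order $<$ and a unary predicate $\mathbf a$ for each letter $a\in A$. A letter $c$ is *neutral* for $L\subseteq A^*$ if $vcw\in L\iff vw\in L$ for all words $v,w$.

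A relation $P\subseteq\mathbb N^k$ has *finite degree* if every integer occurs in only finitely many tuples of $P$. On a word, $P$ is interpreted by its restriction to the positions of that word. We write $\mathrm{Fin}$ for the class of these predicates and $\mathcal F$ for the binary ones.

Formulas may use equality and the constants $\top,\bot$. We push negations inside all quantifiers, so formulas are built from quantifier-free formulas by $\wedge,\vee,\exists,\forall$. A *path* of a formula is the sequence of quantifiers $Q_1x_1\cdots Q_rx_r$ met along a root-to-leaf branch of its syntax tree. The fragment $\mathrm{FO}^2_m$ consists of the sentences that use only the variables $x,y$ and whose paths switch between $\exists$ and $\forall$ at most $m$ times. The permitted numerical predicates are listed in brackets.

Equality and the constants add no power to $\mathrm{FO}^2_m[<]$. The atom $x=y$ abbreviates $\neg(x<y)\wedge\neg(y<x)$. The constant $\bot$ can be written $x<x$ under a quantifier on $x$, and $\exists x\,(x<x)$ outside all quantifiers. The constant $\top$ is its negation.

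**Theorem 1** (Paperman [9]). *Let $m\ge 0$. Every language with a neutral letter that is definable in $\mathrm{FO}^2_m[<,\mathcal F]$ is definable in $\mathrm{FO}^2_m[<]$.*

We prove the following stronger statement.

**Theorem 2.** *Let $\varphi$ be a sentence of $\mathrm{FO}[<,\mathrm{Fin}]$ that defines a language $L$ with a neutral letter. Then $L$ is defined by a sentence $\varphi'$ of $\mathrm{FO}[<]$ such that every path of $\varphi'$ is a subsequence of a path of $\varphi$.*

Passing to a subsequence introduces no new variable and does not increase the number of alternations. So Theorem 2 implies Theorem 1.

## 2. Previous work and what is new

The question of which numerical predicates become useless in the presence of a neutral letter is known as the Crane Beach problem. Barrington, Immerman, Lautemann, Schweikardt and Thérien [3] showed that arbitrary predicates cannot always be removed from first-order sentences. They also showed that monadic predicates can be removed, and that arbitrary predicates can be removed from sentences without quantifier alternation.

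The only earlier proof of Theorem 1 that I know is Paperman's [9]. It has five stages:

1. Define iterated neighbourhoods adapted to the order.
2. Define an equivalence on triples of positions by two constrained pebble games, and show that it has finite index.
3. Apply Ramsey's theorem for 3-hypergraphs.
4. Transfer a strategy of Spoiler to the signature $\{<,+1\}$, by a four-case induction over intervals that change in each round.
5. Eliminate the successor relation by a separate argument.

Cadilhac and Paperman [5] later proved that neutral-letter languages in $\mathrm{FO}[<,\mathrm{Fin}]$ belong to $\mathrm{FO}[<]$. They use a communication protocol, results on monadic second-order logic with monadic predicates, and the circuit lower bound for parity. Their argument does not control variables or alternations, so it does not give Theorem 1. Barloy, Cadilhac, Paperman and Zeume [2] showed that arbitrary predicates can be removed from a $\Sigma_2$ sentence that defines a regular language with a neutral letter. Together with [5], this settles the case of $\Sigma_2[<,\mathrm{Fin}]$.

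**What is new.** The main contribution is the proof. Its key observation is Lemma 3: one can append any number of *identical, mutually unconnected* blocks to $\mathbb N$ without changing its first-order theory. Since the blocks are identical, no Ramsey argument is needed. Since they are unconnected, there are no neighbourhoods to track and no successor relation to eliminate. To my knowledge Theorem 2 is also new, in particular the preservation of quantifier depth and of all levels $\Sigma_k$.

**Borrowed ideas.** Padding with neutral letters is the starting point of [3, 5, 9]. Nonstandard models were used for collapse theorems in database theory by Benedikt, Dong, Libkin and Wong [4] and by Baldwin and Benedikt [1]. Their hypotheses (o-minimality, or absence of the independence property) fail for finite-degree predicates [5]. Lemma 5 is an elementary case of the composition method of Feferman and Vaught [6], and we prove it in full.

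**Results used without proof.** Write $X\equiv Y$ if the structures $X$ and $Y$ satisfy the same first-order sentences. The proof of Theorem 2 uses two textbook facts [7, 8].

* *Compactness.* Every infinite structure $X$ has a proper elementary extension. This is a strictly larger structure that satisfies the same first-order formulas with parameters from $X$.
* *The Ehrenfeucht–Fraïssé theorem.* Over a finite relational signature, $X\equiv Y$ if and only if, for every $r$, Duplicator wins the ordinary $r$-round game on $X$ and $Y$.

## 3. Proof of Theorem 2

Let $c$ be the neutral letter of $L$, let $P_1,\dots,P_t$ be the finite-degree predicates in $\varphi$, and put
$$N=(\mathbb N,<,P_1,\dots,P_t).$$

For linearly ordered structures $X,Y$ of this signature, the *sum* $X+Y$ is their disjoint union, with all of $X$ ordered before all of $Y$. Each $P_j$ is interpreted as $P_j^X\cup P_j^Y$, so none of its tuples meets both summands. We write $Z\cdot n$ for the sum of $n$ copies of $Z$.

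Sums respect elementary equivalence:
$$X\equiv X'\quad\Longrightarrow\quad X+Y\equiv X'+Y. \tag{1}$$
Indeed, Duplicator follows her winning strategy on $X$ and $X'$, and copies every move made in $Y$.

### Step 1. A block that can be repeated

**Lemma 3.** *There is a nonempty linearly ordered structure $Z$ such that $N\equiv N+Z\cdot n$ for all $n\geq 0$.*

*Proof.* Let $M$ be a proper elementary extension of $N$. It is linearly ordered. Let $Z$ be its substructure on $M\setminus\mathbb N$.

Fix $k\in\mathbb N$. In $N$, only finitely many elements lie below $k$, and only finitely many tuples of each $P_j$ contain $k$. A formula with parameters can list these elements and tuples and say that there are no others. That formula remains true in $M$. Hence every element of $Z$ lies above $k$, and no tuple of any $P_j$ contains both $k$ and an element of $Z$.

As $k$ was arbitrary, $M=N+Z$. Thus $N\equiv N+Z$, and repeated use of (1) gives
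$$N\equiv N+Z\equiv N+Z+Z\equiv\cdots. \qquad\square$$

This is the only use of finite degree.

### Step 2. Infinite padding

Fix an element $z\in Z$. Let $T$ be a disjoint copy of the substructure of $Z$ on $\{d: d<z\}$. For a word $u=u_0\cdots u_{n-1}$, define the labelled structure
$$\widehat u\;=\;N+\underbrace{Z+\dots+Z}_{\text{copies }0,\dots,n-1}+\,T .$$
In copy number $i$, the element $z$ carries the letter $u_i$. All other elements of $\widehat u$ carry $c$.

For example, if the only predicate is the successor, one can take $Z=\mathbb Z$. Then
$$\widehat u=(ccc\cdots)\,(\cdots cc\,u_0\,cc\cdots)\cdots(\cdots cc\,u_{n-1}\,cc\cdots)\,(\cdots ccc).$$

**Lemma 4.** *For every word $u$, we have $u\in L$ if and only if $\widehat u\models\varphi$.*

*Proof.* Fix $u$, of length $n$. Given a linearly ordered structure $X$ and elements $p_0<\dots<p_n$ of $X$, define a labelled structure $X[\bar p]$ as follows. Keep only the elements below $p_n$, write $u_i$ at $p_i$ for each $i<n$, and write $c$ everywhere else.

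The condition $X[\bar p]\models\varphi$ is expressed in $X$ by a formula $\varphi_u(p_0,\dots,p_n)$ that has no letter predicates and does not depend on $X$. To obtain it, treat the $p_i$ as fresh variables, restrict every quantifier of $\varphi$ to the elements below $p_n$, and replace
$$\mathbf a(x)\ \text{ by }\bigvee_{i:\,u_i=a}x=p_i\quad(a\ne c),\qquad\qquad \mathbf c(x)\ \text{ by }\bigwedge_{i:\,u_i\ne c}x\ne p_i .$$

Suppose $u\in L$. Every $N[\bar p]$ is a finite word obtained from $u$ by inserting letters $c$, so it satisfies $\varphi$. Hence $N$ satisfies the sentence
$$\forall p_0\cdots\forall p_n\,\bigl(p_0<\dots<p_n\ \to\ \varphi_u(p_0,\dots,p_n)\bigr).$$
By Lemma 3, so does $X=N+Z\cdot(n+1)$. Choose $p_0,\dots,p_n$ to be the $n+1$ copies of $z$. Then $X[\bar p]$ is $\widehat u$, so $\widehat u\models\varphi$.

If $u\notin L$, the same argument with $\neg\varphi_u$ gives $\widehat u\not\models\varphi$. $\square$

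This is the only use of the neutral letter.

### Step 3. Evaluating $\varphi$ on $\widehat u$ from within $u$

**Lemma 5.** *There is a sentence $\varphi'$ of $\mathrm{FO}[<]$, each of whose paths is a subsequence of a path of $\varphi$, such that for every word $u$,*
$$\widehat u\models\varphi\iff u\models\varphi' .$$

*Proof.* Let $D=N+Z+T$. Every element of $\widehat u$ is a copy of an element of $D$, which we call its *offset*. An element with offset in $N\cup T$ is determined by its offset. An element with offset in $Z$ is determined by its offset and the number of its copy, which is a position of $u$.

An assignment of the variables of $\varphi$ in $\widehat u$ is therefore a pair $(\sigma,\iota)$. The map $\sigma$ gives each variable an offset in $D$. The map $\iota$ gives a position of $u$ to each *inner* variable, meaning each $x$ with $\sigma(x)\in Z$.

We build the offsets into the formula. For every subformula $\psi$ of $\varphi$ and every $\sigma$, we define a formula $\psi^\sigma$ of $\mathrm{FO}[<]$, whose free variables are inner, such that:

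* **(a)** for all $u$ and $\iota$, we have $\ \widehat u,(\sigma,\iota)\models\psi\iff u,\iota\models\psi^\sigma$;
* **(b)** for fixed $\psi$, only finitely many distinct formulas $\psi^\sigma$ occur as $\sigma$ varies.

Below, $[S]$ denotes $\top$ if the statement $S$ is true and $\bot$ otherwise.

*Letters.* Only elements with offset $z$ can carry a letter other than $c$. Put
$$\mathbf a(x)^\sigma=\begin{cases}\mathbf a(x)&\text{if }\sigma(x)=z,\\ [a=c]&\text{otherwise.}\end{cases}$$

*Order.* Two elements of the copies of $Z$ are compared first by copy and then by offset. Any other pair is compared by offset alone. Put
$$(x<y)^\sigma=\begin{cases}x<y\ \vee\ \bigl(x=y\wedge[\sigma(x)<\sigma(y)]\bigr)&\text{if $x$ and $y$ are inner,}\\ [\sigma(x)<\sigma(y)]&\text{otherwise.}\end{cases}$$

*Other atoms.* Let $R$ be equality or one of the $P_j$. It holds in $\widehat u$ exactly when its arguments lie in a single summand and their offsets satisfy $R$ in $D$. Put
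$$R(x_1,\dots,x_k)^\sigma=\bigl[D\models R(\sigma(x_1),\dots,\sigma(x_k))\bigr]\ \wedge\bigwedge_{x_i,\,x_l\text{ inner}}x_i=x_l .$$

These translations of atoms satisfy (a) and (b).

*Connectives.* Let the translation commute with $\neg$, $\wedge$ and $\vee$. This preserves (a) and (b). Negations still apply only to quantifier-free formulas.

*Quantifiers.* To choose an element of $\widehat u$ is to choose either an offset in $N\cup T$, or a position of $u$ together with an offset in $Z$. Accordingly, put
$$(\exists x\,\psi)^\sigma=\Bigl(\bigvee_{d\in N\cup T}\psi^{\sigma[x\mapsto d]}\Bigr)\ \vee\ \exists x\bigvee_{d\in Z}\psi^{\sigma[x\mapsto d]},$$
$$(\forall x\,\psi)^\sigma=\Bigl(\bigwedge_{d\in N\cup T}\psi^{\sigma[x\mapsto d]}\Bigr)\ \wedge\ \forall x\bigwedge_{d\in Z}\psi^{\sigma[x\mapsto d]} .$$
In each large disjunction or conjunction, list each distinct formula once, in a fixed order. By (b) for $\psi$, the results are finite formulas. Each is determined by two subsets of the finite set of translations of $\psi$, so (b) is preserved. Property (a) follows from (a) for $\psi$. For $d\in N\cup T$, the variable $x$ is not inner for $\sigma[x\mapsto d]$, so it is not free in $\psi^{\sigma[x\mapsto d]}$. Thus all free variables of the new formulas are inner for $\sigma$.

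This completes the definition. Along any branch, each quantifier is either kept or dropped, and none is added. By induction, every path of $\psi^\sigma$ is a subsequence of a path of $\psi$.

Finally, let $\sigma$ send every variable to $0\in N$, and set $\varphi'=\varphi^\sigma$. No variable is inner, so $\varphi'$ is a sentence and $\iota$ is the empty map. Property (a) gives the required equivalence for every word $u$, including the empty word. $\square$

By Lemmas 4 and 5,
$$u\in L\iff\widehat u\models\varphi\iff u\models\varphi' .$$
This proves Theorem 2, and hence Theorem 1. $\blacksquare$

## 4. Consequences

Theorem 2 applies to every fragment defined by requiring all paths to lie in a given set closed under subsequences. Examples are:

* the sentences with at most $k$ variables;
* the sentences of quantifier depth at most $r$;
* the class $\Sigma_k$, whose paths have the form $\exists^*\forall^*\exists^*\cdots$ with $k$ possibly empty blocks, and its dual $\Pi_k$;
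* the Boolean closure of $\Sigma_k$, whose paths have at most $k$ blocks;
* any intersection of these fragments.

In each of them, finite-degree predicates define no neutral-letter language beyond those definable with the order alone.

We also recover the separation result of [9], now for predicates of all arities.

**Corollary 6.** *For every $m\geq 0$, some language is definable in $\mathrm{FO}^2_{m+1}[<]$ but not in $\mathrm{FO}^2_m[<,\mathrm{Fin}]$.*

*Proof.* Weis and Immerman [10] proved that some language $K$, over a finite alphabet $B$, is definable in $\mathrm{FO}^2_{m+1}[<]$ but not in $\mathrm{FO}^2_m[<]$. Take a new letter $c$, and let $L$ consist of the words that belong to $K$ once all occurrences of $c$ are erased. Then $c$ is neutral for $L$. Restricting all quantifiers to positions not labelled $c$ shows that $L$ is definable in $\mathrm{FO}^2_{m+1}[<]$.

If $L$ were definable in $\mathrm{FO}^2_m[<,\mathrm{Fin}]$, Theorem 2 would give a definition of $L$ in $\mathrm{FO}^2_m[<]$. Replacing the atoms for the letter $c$ by $\bot$ would then define $K=L\cap B^*$ in $\mathrm{FO}^2_m[<]$, a contradiction. $\square$
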